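\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb}

\begin{document}

\title{Casimir cosmology beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The universe expands about 8\% faster than the Cosmic Microwave Background predicts. Casimir cosmology attributes the difference to the quantum vacuum: with a cut--off at the Planck length it gives a Hubble constant of $73.2\,\mathrm{km/s/Mpc}$, as measured. That figure was obtained to first order in the vacuum coupling. This article solves the same equations to all orders. The solution that emerges from matter domination is unique once the distance to last scattering is fixed, and it exists for all time. For the Planck cut--off its Hubble constant lies between $64.6$ and $64.9\,\mathrm{km/s/Mpc}$, so the true correction has the opposite sign, and the expansion rate oscillates for ever. No other cut--off resolves the tension: for every positive coupling the Hubble constant stays below $69.3\,\mathrm{km/s/Mpc}$. The most recent version of the theory, quantum buoyancy, is shown to lower the Hubble constant as well when the acoustic angle is held fixed.
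\end{abstract}

\section{Introduction}

Few theories of dark energy commit themselves to a number. Casimir cosmology \cite{CC} does. It treats expanding space as a time--dependent dielectric, calculates the renormalized vacuum energy by Lifshitz theory \cite{Annals}, and lets this energy gravitate. The strength of the effect is set by a coupling $\alpha$, which equals $(9\pi)^{-1}$ for a cut--off at the Planck length. For this value Berechya and Leonhardt \cite{BL} found that the Hubble constant $H_0$ inferred from the Cosmic Microwave Background (CMB) moves from the standard $67.36$ \cite{Planck} to $73.2$. The measured value is $73.04\pm1.04$ \cite{Riess}. (Hubble constants are in $\mathrm{km/s/Mpc}$ throughout.) This agreement is the main quantitative result of Ref.~\cite{CC}. Moreover, it appeared that any of the measured values could be matched by adjusting $\alpha$ \cite{BL}.

The calculation was of first order in $\alpha$, because the full equations seemed difficult both analytically and numerically \cite{BL}. Leonhardt later remarked that the agreement is confined to first order and that the full solution carries oscillations, and he proposed to modify the vacuum energy \cite{Noise}. Landau and Leonhardt \cite{LL} then recalculated it. They found that the vacuum reduces the weights of radiation and matter, and reported that this ``quantum buoyancy'' matches the measured $H_0$ for a cut--off of $4.7$ Planck lengths. To my knowledge, neither the Hubble constant of the full equations nor its possible range has been determined.

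Here I determine the first and bound the second. Sections 2 and 3 construct the exact solution for every coupling, for the vacuum energies of both Ref.~\cite{Annals} and Ref.~\cite{BL}. Section 4 obtains $H_0$ with the data and assumptions of Ref.~\cite{BL}, and Sec.~5 treats quantum buoyancy. The outcome is unfavourable: none of the three resolves the Hubble tension. The estimates are proved in Appendix A. They use only finite sums with bounded remainders, and no numerical integration.

\section{Vacuum dynamics}

Consider flat space with scale factor $a$ (equal to $1$ today) and Hubble parameter $H=\dot a/a$. As in Ref.~\cite{BL} we neglect radiation in the late universe. The equations of motion are \cite{CC,Annals,BL}
\begin{equation}
H^2=\frac{M}{a^3}+L\,,\qquad
\dot L=8\alpha H\left(\partial_t^3\frac1H+\gamma H\,\partial_t^2\frac1H\right).
\label{eq:motion}
\end{equation}
Here $M=H_0^2\Omega_\mathrm{M}$ measures the matter density and $L$ is $8\pi G/3c^2$ times the total vacuum energy density. The original theory \cite{Annals} has $\gamma=1$. The version compared with the data \cite{CC,BL} has $\gamma=0$. We allow any $\alpha>0$ and $0\le\gamma\le1$, and call $\alpha=(9\pi)^{-1}$, $\gamma=0$ the \emph{Planck case}. For $\gamma=0$ the first--order solution is \cite{BL}
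\begin{equation}
L=L_\infty\left[1+18\alpha\left(\ln\frac{1+X}{X}-\frac{3}{1+X}\right)\right],\qquad X=\frac{L_\infty a^3}{M}\,.
\label{eq:first}
\end{equation}

To go further, let primes denote derivatives with respect to $\ln a$, and describe the expansion by the matter fraction $\Omega$:
\begin{equation}
\Omega=\frac{M}{a^3H^2}=\mathrm{e}^{-\xi}\,,\qquad s=\frac{\xi'}{2}\,,\qquad
\nu=\frac{1}{4\alpha}\,,\qquad\lambda=\frac32-\gamma\,.
\end{equation}
The quantity $y=\partial_tH^{-1}=-H'/H$ equals $\frac32-s$. Its time derivatives are $\partial_t^2H^{-1}=Hy'$ and $\partial_t^3H^{-1}=H^2(y''-yy')$. Differentiating the first of Eqs.~(\ref{eq:motion}) and inserting the second gives $4\alpha\,[y''+(\gamma-y)y']+y=\frac32\Omega$, that is
\begin{equation}
s''+(s-\lambda)\,s'+\nu s=\frac{3\nu}{2}\left(1-\mathrm{e}^{-\xi}\right),\qquad \xi'=2s\,.
\label{eq:osc}
\end{equation}
This system is equivalent to Eqs.~(\ref{eq:motion}) for $H>0$. It describes a nonlinear oscillator driven by the dark--energy fraction $1-\Omega$.

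Pure matter is the fixed point $\xi=s=s'=0$. We say that a solution has a \emph{matter--dominated past} if it tends to this point for $a\rightarrow0$. The standard $\Lambda$CDM solution has this property, and so does the approximation (\ref{eq:first}). Small deviations from the fixed point go as $a^z$, where $z$ is a root of
\begin{equation}
P(z)=z^2(z-\lambda)+\nu\,(z-3)\,.
\end{equation}
This cubic is negative for $z\le\lambda$, increasing for $z\ge\lambda$ and positive at $z=3$. It therefore has exactly one real root $\sigma$, and $\lambda<\sigma<3$. The three roots add up to $\lambda$, so the complex pair has the negative real part $-(\sigma-\lambda)/2$. There is one growing mode, which is dark energy, and one damped oscillation.

In the growing mode $L\propto a^{\sigma-3}$. For $\gamma=0$ and small $\alpha$ we get $3-\sigma\sim54\alpha$, which explains the logarithm in Eq.~(\ref{eq:first}). But in the Planck case $54\alpha=1.91$, whereas
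\begin{equation}
\sigma=2.343986\,,\qquad 3-\sigma=0.656\,.
\end{equation}
Higher orders cannot repair this. The function $4\alpha=(3-\sigma)/[\sigma^2(\sigma-\frac32)]$ is stationary at $\sigma=(21+\sqrt{153})/8$, so $\sigma(\alpha)$ has a branch point at $\alpha=-0.0063$. The Planck coupling $0.0354$ is more than five times the radius of convergence of the perturbation series for $\sigma$.

\section{Exact expansion}

We state the result first. \emph{For all $\alpha>0$ and $0\le\gamma\le1$ the solutions with a matter--dominated past form a one--parameter family. For small $|u|$ it is given by the convergent series}
\begin{equation}
\xi=-\sum_{m=1}^\infty\frac{g_m}{m}(-u)^m\,,\qquad
\Omega=\sum_{m=0}^\infty e_m(-u)^m\,,\qquad u=u_0\,a^\sigma\,,
\label{eq:series}
\end{equation}
\emph{where $g_1=e_0=e_1=1$ and, for $m\ge2$,}
\begin{equation}
P(m\sigma)\,g_m=\sum_{j=1}^{m-1}g_j\left(\frac{m^2\sigma^3}{4}\,g_{m-j}+3\nu\,e_{m-j}\right),\qquad
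m\,e_m=\sum_{j=1}^mg_j\,e_{m-j}\,.
\label{eq:rec}
\end{equation}
\emph{If $u_0\le0$ then $\Omega\ge1$ throughout. If $u_0>0$ the solution exists for all $a$, with $s>0$, and $\Omega$ falls monotonically from $1$ to $0$.}

For the proof we need the analytic form of the unstable--manifold theorem (see {\it e.g.}\ Ref.~\cite{CFL}). Suppose a fixed point of an analytic vector field has one simple eigenvalue $\sigma>0$ and no other with positive real part. Then the orbits approaching it exponentially in the past form a curve. This curve is parametrized analytically by a variable $u$ with $u'=\sigma u$, and it depends analytically on parameters. If the other eigenvalues have negative real parts, the curve contains all orbits that approach the point in the past.

This gives uniqueness and convergence. The recursion (\ref{eq:rec}) follows by comparing powers of $u$ in Eq.~(\ref{eq:osc}), written with $\partial=\mathrm{d}/\mathrm{d}\ln a$ as
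\begin{equation}
P(\partial)\,\xi=-\tfrac14(\xi'^2)'-3\nu\left(\mathrm{e}^{-\xi}-1+\xi\right).
\end{equation}
All $g_m$ are positive, because $P(m\sigma)>0$ for $m\ge2$. For $u_0<0$ the series for $-\xi$ thus has positive terms. By Pringsheim's theorem such a series is singular at its radius of convergence. The solution cannot be continued beyond it, and so $\xi<0$ wherever the solution exists. For $u_0=0$ we have pure matter.

Now let $u_0>0$. Introduce $x=1+s'/\nu$ and $r=\Omega/x$. Equation (\ref{eq:osc}) becomes
\begin{equation}
\begin{aligned}
s'&=\nu(x-1)\,,\\
x'/x&=\tfrac32(1-r)-s-\gamma\,(1-x^{-1})\,,\\
r'/r&=-\tfrac32(1-r)-s+\gamma\,(1-x^{-1})\,.
\end{aligned}
\label{eq:system}
\end{equation}
Consider the following function, with its derivative calculated from Eqs.~(\ref{eq:system}):
\begin{equation}
V=\frac{s^2}{2}-\frac32\,s(1-r)+\nu\,(x-1-\ln x)\,,\qquad
V'=\frac32\,s\,r'-\gamma\nu\,\frac{(x-1)^2}{x}\,.
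\label{eq:V}
\end{equation}
At early times $s>0$ and $0<r<1$, and $V\rightarrow0$ for $a\rightarrow0$. While these inequalities hold we have $\Omega<1$, hence $1-x^{-1}<1-r$, and therefore
\begin{equation}
r'/r\le-s-\lambda(1-r)<0\,.
\label{eq:r}
\end{equation}
So $V$ is negative and decreasing. Since $x-1-\ln x\ge0$, this keeps $s(1-r)$ away from zero, and the inequalities can never fail. Negative $V$ also implies $s<3$ and $\nu(x-1-\ln x)<9/8$, which confines $x$ to a compact positive interval. The solution therefore exists for all $a$. By Eq.~(\ref{eq:r}) $r$ decays exponentially in $\ln a$, and so does $\Omega=rx$. This completes the proof.

As a check, take $\gamma=0$ and small $\alpha$. The recursion gives $g_2\sim1-144\alpha$ and hence $L\propto1-54\alpha\ln a+72\alpha u+\dots$, which agrees with the expansion of Eq.~(\ref{eq:first}) for small $X$.

How does the expansion end? For $\gamma=0$ we have $(xH)'=-\frac32r\,xH$, so $xH$ tends to a positive constant. Define the amplitude $W\ge0$ by
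\begin{equation}
W^2=\left(y-\tfrac32r\right)^2+2\nu\,(x-1-\ln x)=2V+\tfrac94(1-r)^2\,.
\label{eq:W}
\end{equation}
From Eq.~(\ref{eq:V}) follows $(W^2)'=-3(y-\frac32r)\,r'$, and so $|W'|\le\frac32|r'|$. Hence $W$ has a limit $W_\infty$, and at any time
\begin{equation}
|W-W_\infty|\le\tfrac32\,r\,.
\label{eq:Wlimit}
\end{equation}
If $W_\infty=0$ the universe approaches de Sitter space, as assumed in Ref.~\cite{CC}. Otherwise it approaches the closed curve $W=W_\infty$ in the plane $r=0$. This curve contains no fixed point, so it is a periodic orbit, on which $H\propto1/x$ oscillates without damping. Appendix A.2 decides between the two: \emph{for $\gamma=0$ we have $W_\infty>0$ in the Planck case, and for all other $\alpha>0$ except possibly a discrete set.} The oscillations noticed in Ref.~\cite{Noise} are permanent.

\section{Hubble tension}

The constant $u_0$ is fixed by the distance $D$ to the surface of last scattering. Extending the distance integral to $a=0$ as in Ref.~\cite{CC} we have
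\begin{equation}
D=c\int_0^1\frac{\mathrm{d}a}{a^2H}=\frac{2c}{\sqrt M}\,d\,,\qquad
d=\int_0^1\mathrm{e}^{-\xi/2}\,\mathrm{d}\sqrt a\,,\qquad
H_0=\sqrt M\,\mathrm{e}^{\xi_0/2}\,,
\label{eq:distance}
\end{equation}
where $\xi_0$ is the present value of $\xi$. Reference \cite{BL} assumes a standard early universe, and therefore keeps both $M$ and $D$ at their $\Lambda$CDM values. We do the same, with the same numbers. In units of $(100\,\mathrm{km/s/Mpc})^2$ the reference model has $M=0.1430$ and $L=0.3107$, which gives (Appendix A.4)
\begin{equation}
d_\Lambda=0.90932\,.
\label{eq:dL}
\end{equation}

For $u_0\le0$ we have $d\ge1$. For $u_0>0$ the function $\xi$ grows monotonically with $u$, so $d$ falls strictly from $1$ to $0$ as $u_0$ increases, while $\xi_0$ grows. Exactly one solution with a matter--dominated past thus has $d=d_\Lambda$.

In the Planck case the series (\ref{eq:series}) converges beyond the present time, and its remainder can be bounded (Appendix A.1). The result is $1.36<u_0<1.37$ and
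\begin{equation}
\boxed{\;64.6<H_0<64.9\quad\text{in the Planck case.}\;}
\label{eq:H0}
\end{equation}
The vacuum lowers the Hubble constant by about $4\%$, where first--order theory has it raised by more than $8\%$.

The sign is easy to understand. In the exact solution dark energy begins by diluting as $a^{-0.656}$. It was denser in the past, and so less of it is needed today to produce the same distance. This behaviour is familiar from quintessence \cite{Banerjee}. The first--order formula (\ref{eq:first}) predicts instead a deep minimum of $L$ followed by a steep rise.

Could a different cut--off restore the agreement? It cannot. \emph{For every $\alpha>0$ and $0\le\gamma\le1$, every solution with a matter--dominated past and $d\ge d_\Lambda$ obeys}
\begin{equation}
\boxed{\;H_0<69.3\,.\;}
\label{eq:bound}
\end{equation}
The increase over $\Lambda$CDM is always less than $2.9\%$, about a third of what is needed. Since only $d\ge d_\Lambda$ is required, the bound also survives any increase of the sound horizon.

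The idea of the proof is as follows. A large $H_0$ at fixed distance requires dark energy to take over quickly, which means large $s$. An oscillator can overshoot, so a simple comparison of forces does not bound $s$. But an oscillator released from rest under a steadily growing force never returns to its starting point. We apply this principle to the gap between $s$ and a suitable comparison curve $S(\xi)$, and obtain $s<S(\xi)$ for $0<\xi\le1.21$. Three curves cover all couplings (Appendix A.3). For each of them $\xi_0=1.21$ already makes the distance too short (Appendix A.4). Hence $\xi_0<1.21$ and $H_0<\sqrt M\,\mathrm{e}^{0.605}<69.3$.

\section{Quantum buoyancy}

The vacuum energy of Landau and Leonhardt \cite{LL} leads to the expansion
\begin{equation}
H^2=\frac{R}{(1+4\kappa)\,a^4}+\frac{M}{(1+3\kappa)\,a^3}+L\,,\qquad
\kappa=\frac{8}{9\pi}\,\frac{\ell_\mathrm{P}^2}{\ell^2}\,.
\label{eq:buoy}
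\end{equation}
Here $R$ measures the radiation density, $L$ is constant, $\ell$ is the cut--off and $\ell_\mathrm{P}$ the Planck length. With the standard $M$ they obtain an increase of $H_0$ by the factor $1.084$ for $\ell=4.7\ell_\mathrm{P}$, that is $\kappa=0.0128$.

We recover this figure if we hold $D$ fixed. The lighter matter then requires $d=d_\Lambda/\sqrt{1+3\kappa}=0.8923$. By Eq.~(\ref{eq:dbar}) below, this corresponds to an effective matter fraction of $0.258$ today, which gives the factor $1.084$.

However, buoyancy acts before last scattering just as strongly as after it, and what the CMB measures is an angle:
\begin{equation}
\theta_*=\int_0^{a_*}\frac{c_\mathrm{s}\,\mathrm{d}a}{a^2H}\Bigg/\int_{a_*}^1\frac{c\,\mathrm{d}a}{a^2H}\,.
\label{eq:angle}
\end{equation}
The numerator is the sound horizon, with $c_\mathrm{s}(a)$ the speed of sound and $a_*$ the scale factor of last scattering. It is well known that this angle is unchanged if $H$ is multiplied by a constant \cite{ZZ}, and that $H_0$ is very sensitive to the sound horizon \cite{KM}. For the expansion (\ref{eq:buoy}) the consequence is the following.

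\emph{Let $H_\Lambda(a)$ be any $\Lambda$CDM expansion with $R,M,L_\Lambda>0$. If the expansion (\ref{eq:buoy}) with $\kappa>0$ has the same $R$, $M$, $c_\mathrm{s}(a)$, $a_*$ and $\theta_*$, then}
\begin{equation}
H_0<\frac{H_\Lambda(1)}{\sqrt{1+3\kappa}}\,.
\label{eq:buoybound}
\end{equation}

To see this, put $\widetilde H^2=(1+3\kappa)H^2$, which has the same angle as $H$. With $\delta=(1+3\kappa)L-L_\Lambda$ we have
\begin{equation}
\frac{\widetilde H^2}{H_\Lambda^2}=1+\frac{\delta\,a^4-\kappa R/(1+4\kappa)}{R+Ma+L_\Lambda a^4}\,.
\label{eq:ratio}
\end{equation}
Suppose $\delta\ge0$. Then this ratio increases strictly with $a$. Relative to $\Lambda$CDM, the numerator of Eq.~(\ref{eq:angle}) is multiplied by more than $H_\Lambda(a_*)/\widetilde H(a_*)$ and the denominator by less. The angle would be too large. Therefore $\delta<0$, and Eq.~(\ref{eq:ratio}) at $a=1$ gives the inequality (\ref{eq:buoybound}).

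For the standard densities and $\ell=4.7\ell_\mathrm{P}$ we get $H_0<66.2$. Reference \cite{LL} anticipates that the densities may need refitting. The inequality holds for any densities, so buoyancy always gives a smaller $H_0$ than $\Lambda$CDM would give with the refitted values.

\section{Outlook}

The agreement between the Planck cut--off and the measured Hubble constant belongs to the first--order formula (\ref{eq:first}) and is lost in the equations it approximates. One could declare a truncated equation to be the theory, as is sometimes done with higher derivatives \cite{Simon}. That presupposes a small correction, though, and here $54\alpha\approx2$.

Several questions remain.
{\it First}, Secs.~2--4 neglect radiation, as did the calculation they replace. The passage from radiation to matter excites the damped oscillation of Sec.~2. In the Planck case, and in linear approximation about the matter era, it shrinks by a factor of about $20$ between last scattering and today. I have not bounded its effect rigorously.
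{\it Second}, only the background expansion has been treated, with the CMB represented by its densities and its acoustic scale. The intermediate proposal of Ref.~\cite{Noise} is not covered.
{\it Third}, the constant in the bound (\ref{eq:bound}) is not claimed to be optimal.
{\it Fourth}, the results point to what a successful vacuum energy might look like. For $-\frac14<\kappa<0$ the argument of Sec.~5 runs in reverse and gives $H_0>H_\Lambda(1)/\sqrt{1+3\kappa}$. A vacuum that adds weight would raise the Hubble constant. Whether Casimir physics can supply that sign is an open problem.

\appendix
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\section{Appendix: Bounds}

\subsection{Planck cut--off}

In the Planck case $\nu=9\pi/4$ and $\sigma^3=12.878495$. Write $\sqrt\Omega=\sum_mf_m(-u)^m$, so that $f_0=1$ and $2mf_m=\sum_{j=1}^mg_jf_{m-j}$. Equation (\ref{eq:distance}) then gives
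\begin{equation}
d=\sum_{m=0}^\infty\frac{f_m\,(-u_0)^m}{1+2m\sigma}\,.
\label{eq:dseries}
\end{equation}
The recursions produce the following coefficients.
\begin{center}
\begin{tabular}{rlll}
\hline
$m$ & $g_m$ & $e_m$ & $f_m$\\
\hline
1 & 1 & 1 & 0.5\\
2 & 0.4156924 & 0.7078462 & 0.2289231\\
3 & 0.1586382 & 0.4273923 & 0.0992346\\
4 & 0.0595483 & 0.2349563 & 0.0416580\\
5 & 0.0222435 & 0.1213407 & 0.0171243\\
6 & 0.0082937 & 0.0599165 & 0.0069359\\
7 & 0.0030901 & 0.0286013 & 0.0027787\\
8 & 0.0011510 & 0.0132959 & 0.0011038\\
9 & 0.0004287 & 0.0060504 & 0.0004356\\
10 & 0.0001596 & 0.0027054 & 0.0001709\\
\hline
\end{tabular}
\end{center}
We claim that for all $m$
\begin{equation}
0<g_m\le(3-2^{-m})\,(2/5)^m\,.
\label{eq:major}
\end{equation}
The table confirms this for $m\le10$. Let $m\ge11$ and assume it for smaller indices. The right--hand sides are the Taylor coefficients of $v\,\partial_v\ln G$ for
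\begin{equation}
G(v)=\frac{1-v/5}{(1-2v/5)^3}=\sum_{j=0}^\infty\bar e_j\,v^j\,,\qquad
\bar e_j=\frac{(j+1)(j+4)}{4}\left(\frac25\right)^j.
\end{equation}
The second of Eqs.~(\ref{eq:rec}) therefore gives $e_j\le\bar e_j$ for $j<m$, and also $\sum_{j<m}g_je_{m-j}\le m\bar e_m$. From the first we obtain
\begin{equation}
\left(\frac52\right)^mP(m\sigma)\,g_m\le\frac{9\sigma^3}{4}\,m^2(m-1)+\frac{3\nu}{4}\,m(m+1)(m+4)<34.3\,m^3\,.
\end{equation}
On the other hand $P(m\sigma)>\sigma^3m^3-\frac32\sigma^2m^2>12.1\,m^3$. Hence $g_m<2.9\,(2/5)^m$, which proves the claim. In particular, the series converge for $|u|<5/2$.

The bound (\ref{eq:major}) also shows that $f_m$ is at most the $m$--th coefficient of $(1-2v/5)^{-3/2}$. For $m\ge11$ this gives $f_m/(1+2m\sigma)<0.074\,(2/5)^m$. Now truncate the series after $m=10$, and bound the omitted positive and negative terms separately by geometric series. For $u_0\le1.37$ the remainder of $d$ lies between $-1.5\times10^{-4}$ and $+0.8\times10^{-4}$. The remainder of $\xi$ is less than $5.3\times10^{-4}$ in magnitude. The truncated sums are
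\begin{center}
\begin{tabular}{ccc}
\hline
$u_0$ & $d$ & $\xi_0$\\
\hline
1.36 & 0.90969 & 1.07213\\
1.37 & 0.90919 & 1.07840\\
\hline
\end{tabular}
\end{center}
Comparison with Eq.~(\ref{eq:dL}) gives $1.36<u_0<1.37$ and $1.0715<\xi_0<1.0790$. With $\sqrt M=37.815$ we arrive at the result (\ref{eq:H0}).

\subsection{Oscillations}

Consider the Planck case at $u=5/4$. We have $s'=\frac12\sigma^2\sum_m(-1)^{m-1}m\,g_mu^m$. The first ten terms of the sum give $0.5107$. By Eq.~(\ref{eq:major}) the omitted negative terms amount to less than $3\sum_{m=12,14,\dots}m\,2^{-m}<0.0124$. Hence $s'>1.36$ and $x>1.192$.

The first ten terms of $\xi$ give $1.0019$ with a remainder below $2\times10^{-4}$, so $\xi>1$. Consequently
\begin{equation}
W\ge\sqrt{2\nu\,(x-1-\ln x)}>0.48\,,\qquad \frac32\,r=\frac{3\,\mathrm{e}^{-\xi}}{2x}<0.47\,,
\end{equation}
and Eq.~(\ref{eq:Wlimit}) gives $W_\infty>0$.

Now keep $\gamma=0$ and let $\alpha$ vary. The de Sitter point $(s,x,r)=(\frac32,1,0)$ of Eqs.~(\ref{eq:system}) has the eigenvalues $-3$ and $\pm\mathrm{i}\sqrt\nu$. Apply the theorem quoted in Sec.~3 with time reversed. The orbits converging exponentially to this point form a curve, which for small $r$ is a graph over $r$ and is analytic in $\alpha$. If $W_\infty=0$ then $W\le\frac32r$ decays exponentially. So $W_\infty=0$ exactly when our solution lies on this curve.

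Near any given $\alpha$, fix a sufficiently small $r_1>0$. By Eq.~(\ref{eq:r}) our solution crosses the plane $r=r_1$ once and transversally, at a point analytic in $\alpha$. The squared distance between this point and the point where the curve meets the plane is then analytic in $\alpha$, and it vanishes exactly when $W_\infty=0$. The set of such $\alpha$ is thus either discrete in $(0,\infty)$ or the whole half line. The Planck case excludes the latter.

\subsection{Comparison curves}

Put $\xi_1=1.21$ and define
\begin{equation}
S(\xi)=\frac{B}{2\beta}\left(1-\mathrm{e}^{-\beta\xi}\right),\qquad
A=2\,\frac{\mathrm{d}S}{\mathrm{d}\xi}=B\,\mathrm{e}^{-\beta\xi}=B-2\beta S\,,
\end{equation}
with $S=B\xi/2$ for $\beta=0$. The parameters depend on the coupling as follows. The last column is calculated in Appendix A.4.
\begin{center}
\begin{tabular}{ccccc}
\hline
Case & Range & $B$ & $\beta$ & $\bar d$\\
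\hline
I & $0<\nu\le6$ & 2.3 & 0 & 0.90767\\
II & $6\le\nu\le32$ & 2.72 & 1/2 & 0.90857\\
III & $32\le\nu$ & 3 & 4/5 & 0.90913\\
\hline
\end{tabular}
\end{center}
We are going to show that the gap $E=S(\xi)-s$ is positive for $0<\xi\le\xi_1$ if $u_0>0$. The method is a nonlinear variant of Sonin's energy argument for linear oscillators \cite{Szego}.

We have $s'=As-E'$ and $s''=As'-2\beta As^2-E''$. Equation (\ref{eq:osc}) thus turns into
\begin{equation}
E''+\Gamma E'+kE-qE^2=F
\end{equation}
with the coefficients
\begin{equation}
\begin{gathered}
\Gamma=A+s-\lambda\,,\qquad q=(1-2\beta)A\,,\qquad k=\nu+A(A-\lambda)+2qS\,,\\
F=\nu S+A(A-\lambda)S+qS^2-\tfrac32\nu\left(1-\mathrm{e}^{-\xi}\right).
\end{gathered}
\end{equation}
Note that $q$, $k$ and $F$ depend only on $\xi$. We denote their derivatives by a subscript. The energy of the gap and its derivative are
\begin{equation}
{\cal E}=\frac{E'^2}{2}+\frac{kE^2}{2}-\frac{qE^3}{3}-FE\,,\qquad
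{\cal E}'=-\Gamma E'^2-2sE\left(F_\xi-\frac{k_\xi E}{2}+\frac{q_\xi E^2}{3}\right).
\label{eq:energy}
\end{equation}
We need two properties for $0<\xi\le\xi_1$:
\begin{itemize}
\item[(a)] The bracket in Eq.~(\ref{eq:energy}) is positive whenever $0<E<S$.
\item[(b)] $\Gamma>0$ whenever $E>0$ and ${\cal E}<0$.
\end{itemize}

Suppose they hold. In all three cases $P(B)\ge B^2(B-\frac32)+\nu(B-3)>0$, so $B>\sigma$. At early times we therefore have $E\sim(B-\sigma)\xi/2>0$ and $\Gamma\sim B-\lambda>0$, while ${\cal E}\rightarrow0$ for $a\rightarrow0$. Also $E<S$ always, because $s>0$ (Sec.~3). By (a), the energy decreases strictly as long as $E$ and $\Gamma$ are positive. At a first zero of either we would thus have ${\cal E}<0$. This excludes $E=0$, where ${\cal E}\ge0$, and then (b) excludes $\Gamma=0$. Hence $s<S$ up to $\xi_1$.

\emph{Property (a), case I.} Here $q_\xi=0$ and $k_\xi E/2<B^2S/2=B^3\xi/4$. This is smaller than
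\begin{equation}
F_\xi=\tfrac12P(B)+\tfrac12B^3\xi+\tfrac32\nu\left(1-\mathrm{e}^{-\xi}\right).
\end{equation}

\emph{Property (a), cases II and III.} Here $A$ decreases, so $q_\xi\ge0$. In case II, $\mathrm{d}k/\mathrm{d}A=2A-\lambda$ and $A>1.48$. In case III, $\mathrm{d}k/\mathrm{d}A=\frac72A-\frac94-\lambda$ and $A>1.13$. Both derivatives are positive, so $k_\xi<0$. It remains to show that $F_\xi>0$. Bernoulli's inequality gives
\begin{equation}
\frac{\mathrm{e}^{-\xi}}{A}=\frac1B\left(1-\frac{2\beta S}{B}\right)^{(1-\beta)/\beta}\le\frac1B-\frac{2(1-\beta)S}{B^2}\,,
\end{equation}
and therefore $F_\xi\ge\frac12AQ$ with
\begin{equation}
\begin{aligned}
Q={}&B\left(B-\tfrac32\right)-2\left[(6\beta-1)B-3\beta\right]S+6\beta(4\beta-1)S^2\\
&+\gamma\,(B-4\beta S)+\nu\left[1-\frac3B+\frac{6(1-\beta)S}{B^2}\right].
\end{aligned}
\end{equation}
As $Q$ is affine in $\nu$ and $\gamma$, we only need to check the extremes. In case II the $\gamma$ term is non--negative, because $S<B/2$. In case III $Q$ grows with $\nu$. This leaves four polynomials:
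\begin{equation}
\begin{array}{lll}
\text{II,} & \nu=6,\ \gamma=0: & Q\ge2.70-5.45\,S+3S^2\,,\\
\text{II,} & \nu=32,\ \gamma=0: & Q\ge0.02+5.09\,S+3S^2\,,\\
\text{III,} & \nu=32,\ \gamma=0: & Q\ge4.5-13.74\,S+10.56\,S^2\,,\\
\text{III,} & \nu=32,\ \gamma=1: & Q\ge7.5-16.94\,S+10.56\,S^2\,.
\end{array}
\end{equation}
The second has positive coefficients and the others have negative discriminants. This proves (a).

\emph{Property (b).} If $A\ge\lambda$ then $\Gamma\ge s>0$, which settles case I. Suppose $A<\lambda$ in case II or III. As $q\le0$ we have
\begin{equation}
F<\nu\left[S-\tfrac32\left(1-\mathrm{e}^{-\xi}\right)\right]<\nu/5\,,
\end{equation}
because the square bracket is largest at $\xi_1$, where it equals $0.182$ and $0.110$, respectively. Next, $A(A-\lambda)\ge-9/16$. The term $2qS$ vanishes in case II and is at least $-27/16$ in case III. In both cases we get $k>0.9\,\nu$.

Now ${\cal E}<0$ implies $kE^2/2<FE$, and so $E<4/9$. Finally, with $S<1.163$ in case III,
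\begin{equation}
\Gamma\ge B-\tfrac32-(2\beta-1)S-E>0.8-\tfrac49>0
\end{equation}
in both cases. This proves (b).

\subsection{Distances}

Let $\bar\xi(a)$ solve $\bar\xi'=2S(\bar\xi)$ with $\bar\xi=\xi_1$ at $a=1$, and let $\bar d$ be its distance integral (\ref{eq:distance}). For $\beta=0$ we have $\bar\xi=\xi_1a^B$ and obtain the alternating series
\begin{equation}
\bar d=\sum_{m=0}^\infty\frac{(-\xi_1/2)^m}{m!\,(1+2mB)}\,.
\end{equation}
For $\beta>0$ we have $\mathrm{e}^{\beta\bar\xi}=1+(\mathrm{e}^{\beta\xi_1}-1)\,a^B$. The integral is a hypergeometric function, and Pfaff's transformation gives
\begin{equation}
\bar d=(1-\zeta)^b\sum_{m=0}^\infty\frac{b}{b+m}\,\frac{\big(1+b-\frac{1}{2\beta}\big)_m}{m!}\,\zeta^m\,,\qquad
b=\frac{1}{2B}\,,\quad\zeta=1-\mathrm{e}^{-\beta\xi_1}\,,
\label{eq:dbar}
\end{equation}
where $(\cdot)_m$ is the rising factorial. For our parameters every term is positive and less than $\zeta$ times the preceding one, which bounds the remainder.

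In case II the prefactor and the sum are $0.89475$ and $1.01544$. In case III they are $0.85101$ and $1.06830$. The $\Lambda$CDM model belongs to the same family, with $B=3$, $\beta=1$ and $\mathrm{e}^{-\xi_1}$ replaced by its present matter fraction $0.1430/0.4537$. There the two factors are $0.82495$ and $1.10228$, which gives Eq.~(\ref{eq:dL}). In all three cases $\bar d<0.9092<d_\Lambda$.

Take now the exact solution with $\xi_0=\xi_1$. By Appendix A.3 it obeys $\xi'<2S(\xi)$ for $a\le1$. Integrating backwards from $a=1$ gives $\xi>\bar\xi$ for $a<1$, and hence $d<\bar d<d_\Lambda$. Since $d$ decreases with $\xi_0$, a solution with $u_0>0$ and $d\ge d_\Lambda$ must have $\xi_0<\xi_1$. For $u_0\le0$ we have $\xi_0\le0$ anyway. This completes the proof of the bound (\ref{eq:bound}).

\end{document}
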